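\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\f}{\mathcal{F}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\Hr}[1]{\mathrm{H}^r(\Gamma,#1)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}{\mathrm{pr}}

\title{Lifting non-ordinary cohomology classes\\ by a geometric series}
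\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Williams extended a lifting theorem of David and Robert Pollack to non-ordinary classes in group cohomology, and deduced a control theorem for $\SL_3$. We give a short proof in which the lift is a single geometric series. Both statements need correcting, as we show by counterexamples: the lifting theorem lacks two hypotheses, and the control theorem fails with integral coefficients. We prove the lifting theorem under these hypotheses, which hold for Williams' coefficient modules. We prove the control theorem after inverting $p$, in every degree and for the whole range of slopes, together with an integral refinement.
\end{abstract}

\section*{Introduction}

\subsection*{Background}

A control theorem says that a classical Hecke eigenclass of small slope has exactly one eigenlift to cohomology with coefficients in $p$-adic distributions. The first such theorem, for modular symbols, is due to Stevens \cite{Ste94}. Pollack and Stevens \cite{PS11} and Greenberg \cite{Gre07} gave constructive proofs of it, and Pollack and Pollack \cite{PP09} adapted Greenberg's method to ordinary classes in group cohomology of any degree.

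Williams \cite[Theorem 1.2]{Wil18} treats non-ordinary classes. His proof lifts a class through an infinite tower of quotients of the coefficient module. At each stage it must check that the new class has the right coefficients, is independent of choices, and is still an eigenclass. He then builds two such towers for $\SL_3$, and obtains a control theorem \cite[Theorem 5.13]{Wil18}.

With coefficients in a field there is another approach, through slope decompositions, due to Ash and Stevens \cite{AS08} and Urban \cite{Urb11}. Barrera Salazar and Williams \cite[\S4]{BW21} extended it to the range of slopes considered below, for all groups that are quasi-split at $p$, using a parahoric form of the locally analytic BGG resolution.

In this note the induction is replaced by a formula whose verification takes two lines. The application to $\SL_3$ uses no BGG resolution, and no filtration other than the $p$-adic one. Its setting is as follows.

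\begin{notation}\label{intronot}
\begin{itemize}
\item[(i)] $L$ is a finite extension of $\Q_p$, with integers $\OL$ and uniformiser $\varpi$.
\item[(ii)] $\lambda=(k_1,k_2,0)$ with $k_1\ge k_2\ge0$. Put $h_1=k_1-k_2+1$ and $h_2=k_2+1$.
\item[(iii)] $\Gamma$ is a congruence subgroup of $\SL_3(\Z)$ inside $\Gamma_0(p)$, the group of matrices with upper-triangular reduction modulo $p$.
\item[(iv)] $U_{p,1}$ and $U_{p,2}$ are the Hecke operators of $\pi_1=\mathrm{diag}(1,p,p)$ and $\pi_2=\mathrm{diag}(1,1,p)$. As in \cite{Wil18}, it is part of the set-up that they commute on cohomology.
\item[(v)] $\rho_\lambda:\Hr{\D_\lambda}\to\Hr{L_\lambda}$ is specialisation from $\OL$-valued distributions to a lattice in the algebraic representation $V_\lambda(L)$; see Section \ref{coeffs}.
\end{itemize}
\end{notation}

The following is Theorem \ref{control}.

\begin{theorem*}
Let $\alpha_1,\alpha_2\in\OL$ satisfy $v_p(\alpha_i)<h_i$, and let $r\ge0$. The map of simultaneous eigenspaces
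\[
\rho_\lambda:\Hr{\D_\lambda}^{U_{p,i}=\alpha_i}\longrightarrow\Hr{L_\lambda}^{U_{p,i}=\alpha_i}
\]
becomes an isomorphism on inverting $p$, with an explicit inverse. If the overconvergent and partially overconvergent cohomology groups are torsion-free, it is injective and $\alpha_1\alpha_2$ kills its cokernel. If both $\alpha_i$ are units, it is an isomorphism.
\end{theorem*}

This is less than is asserted in \cite{Wil18}, where the map is said always to be an isomorphism over $\OL$. That assertion is false: Example \ref{ex3} refutes it for every $p$ and $\Gamma$. The general lifting theorem is also false as literally stated. Our version, Theorem \ref{lifting}, adds two hypotheses, and Examples \ref{ex1} and \ref{ex2} show that neither can be omitted. All references to \cite{Wil18} are to the arXiv version.

\subsection*{Summary of argument}

Let $K$ be the complex of cochains with values in the kernel of specialisation. The slope condition says that $T=\alpha^{-1}U$ is a contraction of $K$. Lift a cocycle representing an eigensymbol to a cochain $\varphi$. The eigensymbol condition then reads
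\[
\varphi|(U-\alpha)=dc+\alpha\kappa,\qquad \kappa\in K,
\]
and we put
\[
\Phi=\varphi+\kappa+\kappa|T+\kappa|T^2+\cdots.
\]
By telescoping, $\Phi|(U-\alpha)=dc$. So $d\Phi$ is a fixed point of the contraction $T$, and is zero. Thus $\Phi$ is the required cocycle. We divide by $\alpha$ only inside $K$, where this is always possible, and so the non-ordinary case is no harder than the ordinary one.

Several ideas come from earlier work. The contraction on the kernel is Stevens'. When $c=0$, the partial sums of the series are the iterates $\varphi|(\alpha^{-1}U)^n$ used in \cite{PS11,Gre07,PP09}. From \cite{Wil18} we take the notion of eigensymbol, the idea of the integral uniqueness argument, and the two-step passage through partially overconvergent coefficients. Uniqueness over $L$ uses Riesz theory and a long exact sequence, as the method of slope decompositions does, but we need them only at one eigenvalue. No lemma of \cite{Wil18} and no earlier control theorem is assumed.

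\subsection*{Structure}

Section \ref{setup} states the lifting theorem. Section \ref{proofs} proves it, along with a version over $L$. Section \ref{coeffs} describes the coefficient modules for $\SL_3$, and Section \ref{sl3} proves the control theorem. The counterexamples are in Section \ref{examples}; the proofs do not depend on them.

\section{Setup}\label{setup}

\begin{notation}
We fix the following data.
\begin{itemize}
\item[(i)] A submonoid $\Sigma$ of a group, a subgroup $\Gamma\subset\Sigma$, and $\pi\in\Sigma$ with $\pi^{-1}\Gamma\pi$ commensurable with $\Gamma$.
\item[(ii)] A commutative ring $R$, an element $\alpha\in R$, and a right $R[\Sigma]$-module $D$.
\item[(iii)] $R[\Sigma]$-submodules $D\supset\f^0D\supset\f^1D\supset\cdots$ with $D=\varprojlim D/\f^ND$.
\item[(iv)] An $R[\Sigma]$-submodule $D^\alpha\subset D$, with image $V^\alpha$ in $D/\f^0D$.
\end{itemize}
Write $\rho:\Hr{D^\alpha}\to\Hr{V^\alpha}$ for the induced map.
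\end{notation}

Choose a resolution $F_\bullet$ of $\Z$ by free right $\Z[\Gamma]$-modules. The complex $C^\bullet(M)=\mathrm{Hom}_\Gamma(F_\bullet,M)$ computes $\h^\bullet(\Gamma,M)$, and is exact as a functor of $M$. Put $\Gamma'=\Gamma\cap\pi^{-1}\Gamma\pi$ and write $\Gamma=\bigsqcup_j\Gamma'\gamma_j$. Choose a chain map $\tau:F_\bullet\to F_\bullet$ over the identity of $\Z$ with $\tau(f\gamma)=\tau(f)\pi\gamma\pi^{-1}$ for $\gamma\in\Gamma'$. The Hecke operator $U=U_\pi$ is induced by the chain map
\begin{equation}\label{hecke}
(\varphi|U)(f)=\sum_j\varphi\big(\tau(f\gamma_j^{-1})\big)\big|\pi\gamma_j,
\end{equation}
which is natural in the $\Sigma$-module $M$ (see \cite[Lemma 3.2]{PP09}).

\begin{definition}
A class in $\Hr{V^\alpha}$ is an \emph{eigensymbol} if some cocycle representing it has a lift $\varphi\in C^r(D^\alpha)$ such that
\begin{equation}\label{eigen}
\varphi|(U-\alpha)=\alpha(db+\kappa)\qquad\text{for some }b\in C^{r-1}(D),\ \kappa\in C^r(\f^0D).
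\end{equation}
A class in $\Hr{D^\alpha}$ is an \emph{eigensymbol} if it contains a cocycle $\varphi$ satisfying \eqref{eigen} with $\kappa=0$.
\end{definition}

This is the sense in which the eigenvalue condition is understood in \cite[\S\S1--2]{Wil18}. It is written there as an equality $\phi|\alpha^{-1}U=\phi$ in $\Hr{D/\f^0D}$, respectively $\Hr{D}$. We have cleared the denominator.

\begin{theorem}\label{lifting}
Suppose that $D^\alpha$ has no $\alpha$-torsion, and that
\begin{itemize}
\item[(a)] $D^\alpha|\pi\subset\alpha D$,
\item[(b)] $\f^ND|\pi\subset\alpha\f^{N+1}D$ for all $N\ge0$,
\item[(c)] $\f^0D+\alpha D\subset D^\alpha$.
\end{itemize}
Then every eigensymbol in $\Hr{V^\alpha}$ lifts to an eigensymbol in $\Hr{D^\alpha}$. Suppose further that $\Hr{D^\alpha}$ has no $\alpha$-torsion, and that
\begin{itemize}
\item[(d)] the map $\Hr{D^\alpha}\to\varprojlim\Hr{D^\alpha/\f^ND}$ is injective.
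\end{itemize}
Then $\rho$ is an isomorphism on eigensymbols. The map
\[
\rho:\Hr{D^\alpha}^{U=\alpha}\longrightarrow\Hr{V^\alpha}^{U=\alpha}
\]
is injective with cokernel killed by $\alpha$, and it is an isomorphism if $D$ and $\Hr{D/\f^0D}$ also have no $\alpha$-torsion.
\end{theorem}

\begin{remark}
Conditions (a) and (b) are those of \cite{Wil18}. Conditions (c) and (d) are the added ones, and they supply steps that are unjustified there. Condition (d) is part of equation (1) of that paper. The inclusion $\f^0D\subset D^\alpha$ is what its Claim 2.2 needs. The inclusion $\alpha D\subset D^\alpha$, with torsion-freeness, gives the injectivity of $\Hr{D^\alpha}\to\Hr{D}$ used in its Claim 2.5. On the other hand, we do not need the assumption of \cite{Wil18} that $V^\alpha$ and its cohomology are torsion-free.
\end{remark}

\section{Proof of Theorem \ref{lifting}}\label{proofs}

\begin{lemma}\label{series}
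Let $C$ be a cochain complex of $R$-modules with a chain endomorphism $U$. Let $K$ be a subcomplex without $\alpha$-torsion on which $U=\alpha T$, where $T$ is an endomorphism of $K$ and $1-T$ is bijective. Suppose that $\varphi\in C^r$ satisfies
\[
d\varphi\in K^{r+1},\qquad \varphi|(U-\alpha)=dc+\alpha\kappa
\]
with $c\in C^{r-1}$ and $\kappa\in K^r$. Then
\begin{equation}\label{lift}
\Phi=\varphi+\kappa|(1-T)^{-1}
\end{equation}
is a cocycle congruent to $\varphi$ modulo $K$, and $\Phi|(U-\alpha)=dc$.
\end{lemma}

\begin{proof}
On $K$ we have $U-\alpha=-\alpha(1-T)$, so $\Phi|(U-\alpha)=dc+\alpha\kappa-\alpha\kappa=dc$. Applying $d$ shows that $U-\alpha$ kills $d\Phi$. But $d\Phi$ lies in $K$, where $U-\alpha$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
By (c), $K=C^\bullet(\f^0D)$ is a subcomplex of $C=C^\bullet(D^\alpha)$, with quotient $C^\bullet(V^\alpha)$. It has no $\alpha$-torsion. By (b) and \eqref{hecke}, $T=\alpha^{-1}U$ is therefore a well-defined chain endomorphism of $K$, and it sends $C^\bullet(\f^ND)$ into $C^\bullet(\f^{N+1}D)$. The filtration is complete, so $\sum_{n\ge0}T^n$ converges to an inverse of $1-T$.

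\emph{Existence.} Take $\varphi,b,\kappa$ as in \eqref{eigen}. The cochain $c=\alpha b$ lies in $C$ by (c). Lemma \ref{series} gives a cocycle $\Phi$ with the same reduction as $\varphi$ and with $\Phi|(U-\alpha)=\alpha\,db$. Its class is the required eigensymbol.

\emph{Uniqueness.} Let $\xi\in\Hr{D^\alpha}^{U=\alpha}$ lie in $\ker\rho$, so that $\xi$ is represented by a cocycle with values in $\f^0D$. If $\xi=[\psi]$ with $\psi\in C^r(\f^ND)$, then $\alpha\xi=\xi|U=\alpha[\psi|T]$. Hence $\xi=[\psi|T]$, and $\psi|T\in C^r(\f^{N+1}D)$. So $\xi$ vanishes in every $\Hr{D^\alpha/\f^ND}$, and $\xi=0$ by (d). Since $\alpha D\subset D^\alpha$, eigensymbols lie in the $\alpha$-eigenspace, and so $\rho$ is bijective on eigensymbols.

\emph{The cokernel.} Let $\phi\in\Hr{V^\alpha}^{U=\alpha}$, and lift a cocycle representing it to $\varphi\in C^r$. Then $\varphi|(U-\alpha)\in dC^{r-1}+K^r$. Multiplying by $\alpha$ shows that $\alpha\phi$ is an eigensymbol, so it lifts. If $D$ has no $\alpha$-torsion, then (a) defines $\varphi|\alpha^{-1}U-\varphi\in C^r(D)$. This is a cocycle modulo $\f^0D$, and $\alpha$ kills its class in $\Hr{D/\f^0D}$. If that group has no $\alpha$-torsion, the class is zero, which says that $\phi$ itself is an eigensymbol.
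\end{proof}

Condition (d) is automatic for compact modules.

\begin{lemma}\label{compact}
Suppose that $D^\alpha$ is a compact Hausdorff group on which each element of $\Gamma$ acts continuously, and that each neighbourhood of $0$ contains some $\f^ND$. Then (d) holds.
\end{lemma}

\begin{proof}
Each $C^j(D^\alpha)$ is a product of copies of $D^\alpha$, and $d$ is continuous. The coboundaries thus form a compact, hence closed, subgroup. A cocycle that is a coboundary modulo every $\f^ND$ lies in its closure.
\end{proof}

Over $L$, compactness of $U$ replaces the hypotheses on cohomology. An operator on an $L$-Banach space is \emph{compact} if it sends bounded sets to relatively compact sets. We use the Riesz decomposition \cite[\S7, Propositions 11 and 12]{Ser62}: if $U$ is compact on $E$ and $\alpha\in L^\times$, then $E=E_0\oplus E_1$ for $U$-stable subspaces such that $U-\alpha$ is nilpotent on $E_0$ and bijective on $E_1$.

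\begin{proposition}\label{banach}
Let $C$ be a complex of $L$-Banach spaces, $K$ a closed subcomplex, and $U$ a continuous chain endomorphism of $C$ preserving $K$. Let $\alpha\in L^\times$. Suppose that in each degree $U$ has norm less than $|\alpha|$ on $K$ and is compact on $C/K$. Then
\[
\h^r(C)^{U=\alpha}\longrightarrow\h^r(C/K)^{U=\alpha}
\]
is an isomorphism, with inverse given by \eqref{lift}.
\end{proposition}

\begin{proof}
The geometric series inverts $1-\alpha^{-1}U$ on $K$. So Lemma \ref{series} gives surjectivity, and $S=U-\alpha$ is bijective on $\h^r(K)$.

Let $E$ be the space of $(r-1)$-cocycles of $C/K$. It is closed, so $U$ is compact on it and we may write $E=E_0\oplus E_1$ as above. In the $U$-equivariant exact sequence
\[
E\xrightarrow{\ \delta\ }\h^r(K)\xrightarrow{\ \iota\ }\h^r(C)\longrightarrow\h^r(C/K)
\]
we have $\delta(E_0)=0$, as $S$ is injective on $\h^r(K)$. Thus $\ker\iota=\delta(E_1)$, which $S$ maps onto itself. An eigenclass with zero image in $\h^r(C/K)$ is $\iota(x)$ for some $x$ with $x|S\in\ker\iota=(\ker\iota)|S$. Hence $x\in\ker\iota$.
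\end{proof}

\section{Overconvergent coefficients for $\SL_3$}\label{coeffs}

\subsection{Coefficient modules}

We return to Notation \ref{intronot} and recall the modules of \cite[\S2]{PP09} and \cite[\S4]{Wil18}. Let $\Sigma$ be the monoid generated by $\Gamma_0(p)$, $\pi_1$ and $\pi_2$. View $\lambda$ as the character $b\mapsto b_{11}^{k_1}b_{22}^{k_2}$ of the lower-triangular Borel subgroup $B^{\mathrm{opp}}\subset\GL_3$, and put
\[
n(x,y,z)=\begin{pmatrix}1&x&y\\0&1&z\\0&0&1\end{pmatrix}.
\]
Let $\A_\lambda$ be the Tate algebra $\OL\langle x,y,z\rangle$. Each $f\in\A_\lambda$ defines a function on the Iwahori subgroup of $\GL_3(\mathcal{O}_{\mathbb{C}_p})$ by the rule $f(b\,n(x,y,z))=\lambda(b)f(x,y,z)$ for $b\in B^{\mathrm{opp}}$. The left action of $\Sigma$ on $\A_\lambda$ is given by $(\gamma f)(g)=f(g\gamma)$ for $\gamma\in\Gamma_0(p)$, and by
\begin{equation}\label{piaction}
\pi_1f=f(px,py,z),\qquad \pi_2f=f(x,py,pz).
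\end{equation}

\begin{definition}
Let $\A_\lambda^P\subset\A_\lambda$ consist of the series of degree at most $k_2$ in $z$. Let $\D_\lambda$ and $\D_\lambda^P$ be the continuous $\OL$-duals of $\A_\lambda$ and $\A_\lambda^P$.
\end{definition}

The \emph{moments} $\mu(x^sy^tz^u)$ identify each of these duals with a product of copies of $\OL$. The monoid $\Sigma$ acts on $\D_\lambda$ by $(\mu|\sigma)(f)=\mu(\sigma f)$.

\subsection{Specialisation}

Let $V_\lambda$ be the irreducible right representation of $\GL_3$ having a vector $v_\lambda\ne0$ with $v_\lambda|b=\lambda(b)v_\lambda$ for $b\in B^{\mathrm{opp}}$. Specialisation is the map
\[
\pr_\lambda:\D_\lambda\longrightarrow V_\lambda(L),\qquad \mu\longmapsto\mu(g\mapsto v_\lambda|g).
\]
It is $\Sigma$-equivariant once the action of $\pi_i$ on $V_\lambda(L)$ is divided by $\lambda(\pi_i)$. Its image is the lattice $L_\lambda$. Its kernel is the annihilator of the space $W$ of matrix coefficients $g\mapsto\ell(v_\lambda|g)$, where $\ell$ runs over the linear forms on $V_\lambda(L)$.

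By the Borel--Weil theorem \cite[II.2 and II.5.6]{Jan03}, the regular functions $f$ on $\GL_{3/L}$ with $f(bg)=\lambda(b)f(g)$ for $b\in B^{\mathrm{opp}}$ form an irreducible representation under right translation. As $W$ is a non-zero subrepresentation, it consists of all such functions.

The next lemma recovers Propositions 4.7, 4.10 and 5.6 of \cite{Wil18} from the familiar expression of the monomials in terms of minors (compare \cite{Che04}).

\begin{lemma}\label{minors}
The submodule $\A_\lambda^P$ is $\Sigma$-stable, and $W\subset\A_\lambda^P\otimes L$. Moreover, $x^sy^tz^u\in W$ whenever $s+t<h_1$ and $u<h_2$.
\end{lemma}

\begin{proof}
Put $\Delta_j(g)=g_{11}g_{2j}-g_{1j}g_{21}$. The function defined by $x^sy^tz^u$ is
\[
f_{stu}(g)=g_{11}^{\,k_1-k_2-s-t}\,g_{12}^{\,s}\,g_{13}^{\,t}\;\Delta_2(g)^{k_2-u}\,\Delta_3(g)^u,
\]
since this expression transforms by $\lambda$ under $B^{\mathrm{opp}}$ and has the correct value at $n(x,y,z)$. If $s+t<h_1$ and $u<h_2$, no exponent is negative, so $f_{stu}$ is regular and lies in $W$.

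Now let $g=n(x,y,z)\gamma$ for a constant matrix $\gamma$. The first row of $g$ does not involve $z$, and the second has degree at most one in $z$. So $f_{stu}(g)$ has degree at most $k_2$ in $z$ whenever $u\le k_2$. Taking $\gamma\in\Gamma_0(p)$, and using \eqref{piaction} for the $\pi_i$, we see that $\A_\lambda^P$ is stable. Taking $s=t=u=0$ and $\gamma\in\GL_3(L)$, we see that the translates of $f_{000}$ lie in $\A_\lambda^P\otimes L$. They span $W$, by irreducibility.
\end{proof}

Specialisation therefore factors into two $\Sigma$-equivariant surjections
\[
M_2=\D_\lambda\ \longrightarrow\ M_1=\D_\lambda^P\ \longrightarrow\ M_0=L_\lambda.
\]
For $i=1,2$, write $K_i=\ker(M_i\to M_{i-1})$ and let $\rho^i:\Hr{M_i}\to\Hr{M_{i-1}}$ be the induced map.

\section{The control theorem for $\SL_3$}\label{sl3}

\begin{lemma}\label{estimate}
For $i=1,2$ we have $K_i|\pi_i\subset p^{h_i}K_i$.
\end{lemma}

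\begin{proof}
The elements $\pi_1$ and $\pi_2$ multiply the moment $\mu(x^sy^tz^u)$ by $p^{s+t}$ and $p^{t+u}$ respectively. For $\mu\in K_1$, this moment vanishes unless $s+t\ge h_1$, by Lemma \ref{minors}. For $\mu\in K_2$, it vanishes unless $u\ge h_2$, by definition. So $K_i|\pi_i\subset K_i\cap p^{h_i}M_i$, and this equals $p^{h_i}K_i$ because $M_{i-1}$ is torsion-free.
\end{proof}

\begin{theorem}\label{control}
In the setting of Notation \ref{intronot}, let $\alpha_1,\alpha_2\in\OL$ satisfy $v_p(\alpha_i)<h_i$, and let $r\ge0$.
\begin{itemize}
\item[(i)] Specialisation is an isomorphism of simultaneous eigenspaces
\[
\Hr{\D_\lambda\otimes L}^{U_{p,i}=\alpha_i}\xrightarrow{\ \sim\ }\Hr{L_\lambda\otimes L}^{U_{p,i}=\alpha_i},
\]
whose inverse is given by two applications of \eqref{lift}. In particular, the integral map
\begin{equation}\label{integral}
\rho_\lambda:\Hr{\D_\lambda}^{U_{p,i}=\alpha_i}\longrightarrow\Hr{L_\lambda}^{U_{p,i}=\alpha_i}
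\end{equation}
has torsion kernel and finite cokernel.
\item[(ii)] If $\Hr{\D_\lambda^P}$ has no $\alpha_1$-torsion and $\Hr{\D_\lambda}$ has no $\alpha_2$-torsion, then \eqref{integral} is injective and $\alpha_1\alpha_2$ kills its cokernel. In particular, it is an isomorphism if both $\alpha_i$ are units.
\end{itemize}
\end{theorem}

\begin{proof}
Let $U$ be a monomial in $U_{p,1},U_{p,2}$, and let $\alpha$ be the same monomial in $\alpha_1,\alpha_2$. Suppose that $\rho^i$ is injective on the $\alpha$-eigenspace of $U$. If $\xi$ lies in that eigenspace and $\rho^i(\xi)$ is a simultaneous eigenclass, then so is $\xi$: each $\xi|(U_{p,j}-\alpha_j)$ lies in the same eigenspace and is killed by $\rho^i$. So, over $L$ or over $\OL$, it suffices to treat each $\rho^i$ using one such operator $U$ of our choice.

(i) An arithmetic group has a resolution $F_\bullet$ by finitely generated free modules \cite[VIII.5 and VIII.9]{Bro82}. With this choice, $C^j(M)$ is a finite sum of copies of $M$. By \eqref{hecke}, $U_{p,i}$ acts on it by a matrix whose entries are integer combinations of elements of $\Gamma\pi_i\Gamma$. Give $M_i\otimes L$ the norm with unit ball $M_i$. Then the cochain spaces are Banach spaces, both operators have norm at most $1$, and $U_{p,i}$ has norm at most $|p|^{h_i}$ on $C^\bullet(K_i\otimes L)$ by Lemma \ref{estimate}. We apply Proposition \ref{banach} to $C^\bullet(K_i\otimes L)\subset C^\bullet(M_i\otimes L)$.

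For $i=1$, take $U=U_{p,1}$. The norm condition is $v_p(\alpha_1)<h_1$, and the quotient complex is finite-dimensional in each degree.

For $i=2$, take $U=U_{p,1}U_{p,2}^m$, with $m$ so large that $mh_2>v_p(\alpha_1\alpha_2^m)$. This gives the norm condition. On $M_1\otimes L$, the element $\pi_1$ scales the moments by $p^{s+t}$, and for each value of $s+t$ there are only finitely many moments. So $\pi_1$ is a norm limit of operators of finite rank. Hence $U_{p,1}$, and with it $U$, is compact on the quotient complex $C^\bullet(M_1\otimes L)$.

The assertion about \eqref{integral} follows, since our choice of $F_\bullet$ shows that cohomology commutes with $\otimes L$ and that $\Hr{L_\lambda}$ is finitely generated.

(ii) Apply Theorem \ref{lifting} with $\pi=\pi_i$, $\alpha=\alpha_i$ and
\[
D=\alpha_i^{-1}M_i,\qquad D^\alpha=M_i,\qquad \f^ND=\varpi^NK_i,
\]
so that $V^\alpha=M_{i-1}$. The filtration is complete because $K_i$ is $\varpi$-adically complete. Conditions (a) and (c) are clear, and (b) follows from Lemma \ref{estimate} because $\alpha_i\varpi$ divides $p^{h_i}$. For (d), use Lemma \ref{compact} with the product topology on $M_i$. Each $\gamma\in\Gamma$ acts continuously, since modulo any power of $\varpi$ a moment of $\mu|\gamma$ depends on finitely many moments of $\mu$. Thus $\rho^i$ is injective on the $\alpha_i$-eigenspace of $U_{p,i}$, with cokernel killed by $\alpha_i$, as required.
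\end{proof}

\begin{remark}
Theorem \ref{lifting} also applies to the modules chosen in \cite[\S5]{Wil18}. There $D=M_i$ and $\f^0D=K_i$, and $D^\alpha$ is cut out by requiring $\mu(x^sy^tz^u)$ to lie in $\alpha_1p^{-s-t}\OL$ for $i=1$, or in $\alpha_2p^{-u}\OL$ for $i=2$. Condition (c) follows from the vanishing of moments in the proof of Lemma \ref{estimate}, and (d) from Lemma \ref{compact}.
\end{remark}

\section{Counterexamples}\label{examples}

The first two examples satisfy every hypothesis of \cite[Theorem 1.2]{Wil18}.

\begin{example}[Surjectivity fails without (c)]\label{ex1}
Let $\Gamma$ be trivial, and take $r=0$, $R=\Z_p$ and $\alpha=p$. Let $\Sigma$ be freely generated by $\pi$, acting on $D=\Z_p^2$ by $(a,b)|\pi=(pa,0)$. Put
\[
\f^ND=0\oplus p^N\Z_p,\qquad D^\alpha=\{(a,b):a\equiv b\bmod p\}.
\]
Then $V^\alpha=\Z_p$, and all its elements are eigensymbols. The $p$-eigenspace in $D^\alpha$ is $p\Z_p\oplus0$, whose image is only $p\Z_p$.

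If we take $\f^ND=0\oplus p^{N+1}\Z_p$ instead, then (a)--(d) all hold and the map on eigenspaces is unchanged. So the cokernel in Theorem \ref{lifting} can be non-zero, and eigensymbols must be distinguished from eigenclasses.
\end{example}

\begin{example}[Injectivity fails without (d)]\label{ex2}
Let $\Gamma=\langle\gamma\rangle$ be infinite cyclic and $\Sigma=\Gamma\times\pi^{\mathbb{N}}$, and take $R=\Q$ and $\alpha=1$. Put
\[
D=D^\alpha=\Q[[X]]\oplus\Q[X],\qquad \f^ND=X^N\Q[[X]]\oplus0.
\]
Let $\pi$ act as multiplication by $X$, and let $(f,g)|\gamma=(f+g,g)$. Then
\[
\h^1(\Gamma,D)=D/D(\gamma-1)=\big(\Q[[X]]/\Q[X]\big)\oplus\Q[X],
\]
with $U$ acting as $X$. The class of $((1-X)^{-1},0)$ is non-zero, fixed by $U$, and killed by $\rho$.
\end{example}

The last example contradicts \cite[Theorem 5.13]{Wil18}.

\begin{example}[The map \eqref{integral} need not be injective]\label{ex3}
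Let $p$ and $\Gamma$ be arbitrary, and take $\lambda=0$, $L=\Q_p(\sqrt p)$ and $\alpha_1=\alpha_2=\varpi=\sqrt p$. Then $v_p(\alpha_i)=1/2<h_i$, and specialisation is $\mu\mapsto\mu(1)\in\OL$. The module $\D_0/\varpi$ is the full dual of $\F_p[x,y,z]$. Define $\nu\in\D_0/\varpi$ by
\[
\nu(f)=\sum_{(x,y,z)\in\F_p^3}f(x,y,z).
\]
It is non-zero, since $\nu((xyz)^{p-1})=-1$. It is also $\Gamma$-invariant. Indeed, if $\gamma\in\Gamma$ has reduction $\bar\gamma$ with diagonal part $\theta$, then $\gamma$ acts modulo $\varpi$ by the substitution $n\mapsto\theta^{-1}n\bar\gamma$, which permutes the upper unipotent matrices over $\F_p$.

If $f$ does not involve $y$, then $\nu(f)=0$. By \eqref{piaction}, $\nu$ is therefore killed by $\pi_1$ and $\pi_2$, and hence by $U_{p,1}$ and $U_{p,2}$. It is killed by specialisation for the same reason. Let
\[
\partial:\h^0(\Gamma,\D_0/\varpi)\longrightarrow\h^1(\Gamma,\D_0)
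\]
be the connecting map for multiplication by $\varpi$. By naturality,
\[
(\partial\nu)|U_{p,i}=0=\alpha_i\,\partial\nu,\qquad \rho_\lambda(\partial\nu)=0.
\]

It remains to see that $\partial\nu\ne0$, for which it suffices that $\h^0(\Gamma,\D_0)=0$. The group $\Gamma$ contains $n(0,e,0)$ for some $e\ge1$, so an invariant distribution kills every difference $f(x,y+e,z)-f(x,y,z)$. As $f$ runs over the polynomials, these differences span $L[x,y,z]$ over $L$, so the distribution is zero. Thus $\partial\nu$ is a non-zero element of the kernel of \eqref{integral} for $r=1$.
\end{example}

\end{document}
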